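\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\A{\mathbb{A}}
\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cP{\mathcal{P}}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title{Subgroups of bounded rank in relatively hyperbolic groups, without foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the finiteness theorem of Weidmann and Weller for locally relatively quasiconvex subgroups of bounded rank in a torsion-free group that is hyperbolic relative to Noetherian subgroups. Their folding sequences and their combination theorem are replaced by one minimal carrier graph and one compactness argument in the peripheral subgroups. The finiteness results for toral relatively hyperbolic groups and for Kleinian groups follow.
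\end{abstract}

\section*{Introduction}

Kapovich and Weidmann \cite{KW} proved that in a torsion-free locally quasiconvex hyperbolic group the one-ended subgroups of rank at most $n$ fall into finitely many conjugacy classes. Some quasiconvexity hypothesis is needed, as the cyclic covers of a fibered hyperbolic $3$-manifold have bounded rank. For hyperbolic $3$-manifold groups without $\Z^2$ subgroups, Biringer \cite{Bir24} showed that fibrations are the only obstruction.

In a relatively hyperbolic group there is a second obstruction. A subgroup that splits over a parabolic subgroup can often be bent along it in infinitely many ways. Weidmann and Weller \cite{WW} found the statement that allows for this. They represent subgroups by carrier graphs of groups, and regard two of these as equivalent if, roughly, they differ only in their peripheral and free parts. Their main finiteness theorem \cite[Theorem~4.10]{WW} says that finitely many equivalence classes represent all $n$-generated locally relatively quasiconvex subgroups. Its proof has three parts: a normalization procedure for carrier graphs of groups, a combination theorem with eight exceptional configurations, and a move for each configuration together with a proof that the moves terminate.

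\smallskip
The purpose of this paper is to prove the same theorem, stated as Theorem~\ref{thm:main} below, without any of these three parts. It is a reformulation of the following.

\begin{theorem}[Theorem~\ref{thm:tree}]
Let $G$ be finitely generated, torsion-free and hyperbolic relative to finitely many Noetherian subgroups, and let $n\in\N$. There are a number $M$ and a finite set $\mathcal H$ of subgroups of $G$ such that every $n$-generated locally relatively quasiconvex subgroup $U$ splits as a graph of groups with at most $M$ edges and with the following properties.
\begin{enumerate}
\item Certain vertices, called peripheral, carry a system of representatives of the conjugacy classes of non-trivial maximal parabolic subgroups of $U$.
\item The group of any other vertex is conjugate in $G$ to a member of $\mathcal H$.
\item Any edge with non-trivial group has exactly one peripheral endpoint.
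\end{enumerate}
\end{theorem}

The idea is to treat separately the two ways in which a group element can be large: it can be long in the relative metric, or it can involve long peripheral letters.
\begin{enumerate}
\item[(A)] Suppose first that a subgroup preserves a connected subset of the relative Cayley graph with boundedly many orbits. Cut this subset into pieces by forgetting all long peripheral edges. The Noetherian hypothesis provides a threshold at which distinct pieces meet each peripheral coset very far from each other. Geodesics in successive pieces then concatenate to geodesics. Hence the pieces are arranged in a tree and the subset is uniformly quasiconvex.
\item[(B)] For an arbitrary subgroup take an ordinary carrier graph of minimal relative length. It has at most $3n$ edges, so there is a large gap in their lengths. The short edges carry subgroups as in (A), and by minimality the long edges define a free splitting.
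\end{enumerate}
No graph of groups is folded and there is no induction on a complexity. Both steps concern a graph on which the subgroup already acts, and show that this graph is a tree. The two headline results of \cite{WW} follow; the first one covers limit groups by \cite{Dah03}.

\begin{theorem}[Corollary~\ref{cor:toral}]
In a finitely generated torsion-free toral relatively hyperbolic group that is locally relatively quasiconvex, the $n$-generated subgroups fall into finitely many isomorphism classes.
\end{theorem}

\begin{theorem}[Corollary~\ref{cor:klein}]
In a finitely generated torsion-free Kleinian group, the $n$-generated subgroups of infinite covolume fall into finitely many isomorphism classes.
\end{theorem}

Step (B) adapts a known method. Minimal carrier graphs are due to White \cite{Whi}, and the comparison of their long edges with quasiconvex subgraphs is due to Souto \cite{Sou}, see also \cite{KW,Bir09,BS}. The shortening move goes back to Arzhantseva and Olshanskii \cite{AO}. Closest to our Section~\ref{sec:carriers} is the proof by Lazarovich and Munro \cite[Section~2]{LM} that minimal carriers of torsion-free locally quasiconvex subgroups of a hyperbolic group are uniformly quasigeodesic, see also \cite{KL}. That proof uses that only finitely many subgroups are generated by short elements, which is false for the relative metric. Step (A) supplies the substitute, and it is the main new point. It uses the standard fact that geodesics meeting at a large angle concatenate to a geodesic, see Dahmani \cite{Dah06}, and is related to the combination theorems of Mart\'inez-Pedroza \cite{MP}. Only definitions are taken from \cite{WW}. The combination theorem of \cite{WW} is neither used nor reproved here, and our constants are not effective.

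\smallskip
Section~\ref{sec:prelim} lists the facts that we quote and proves two lemmas on broken geodesics. Sections~\ref{sec:nets} and~\ref{sec:carriers} carry out (A) and (B). The finiteness theorems are deduced in Section~\ref{sec:finite}, and Section~\ref{sec:torsion} is a remark on torsion.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:cgg}, $G$ is a torsion-free group with finite symmetric generating set $X$, hyperbolic relative to $\PP=\{P_1,\ldots,P_m\}$. The $P_j$ are \emph{Noetherian}, i.e.\ all their subgroups are finitely generated. All constants may depend on $G$, $\PP$ and $X$. The stabilizer of an object $z$ in a group $U$ is written $U_z$. An oriented edge $e$ runs from $\alpha(e)$ to $\omega(e)$, and when edges are counted $e$ and $e^{-1}$ count as one.

\subsection{Relatively hyperbolic groups}

Let $d_X$ be the word metric and let $\cC=\bigsqcup_j G/P_j$. The coned-off Cayley graph $K$ is obtained from $\Cay(G,X)$ by adding a \emph{cone vertex} for each $c\in\cC$ and joining it to all elements of the coset $c$ by edges of length $1/2$. The other vertices are \emph{group vertices}. Let $d$ be the path metric of $K$. On $G$ it agrees with the metric of the relative Cayley graph $\Cay(G,X\cup\cP)$, where $\cP$ is the disjoint union of the $P_j\setminus\{1\}$, and the two graphs have the same geodesics between elements of $G$. Distances refer to $d$ unless $d_X$ is mentioned.

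\begin{lemma}[Osin]\label{lem:facts}
The following hold.
\begin{enumerate}
\item $K$ is Gromov hyperbolic.
\item For any $r$ there is a bound on $d_X(a,b)$, valid for all $c\in\cC$ and all $a,b\in c$ that are joined in $K\setminus\{c\}$ by a path of length at most $r$.
\item For any $r$ there is $r'$ with the following property. If two geodesics have endpoints in $G$, and corresponding endpoints have $d_X$-distance at most $r$, then each group vertex of one is within $d_X$-distance $r'$ of a group vertex of the other.
\item A non-trivial element of $G$ fixes at most one cone vertex.
\item For any $\varepsilon$ there are $R,\mu\in\N$ such that, for $x,y\in G$ with $d(x,y)\ge R$, at most $\mu$ elements of $G$ move both $x$ and $y$ by at most $\varepsilon$.
\end{enumerate}
\end{lemma}

For 1--4 see Corollary~2.54, Lemma~2.27, Theorem~3.23 and Proposition~2.36 of \cite{Osi06}. Item 2 is fineness in the sense of \cite{Bow}. Item 5 is acylindricity \cite[Proposition~5.2]{Osi16}.

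Write $(x|y)_w$ for the Gromov product. Fix an integer $\delta\ge1$ such that geodesic triangles in $K$ are $\delta$-slim and $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all points of $K$. Each side of a geodesic quadrilateral or pentagon then lies in the $2\delta$-neighborhood of the other sides. A set $S\subset G$ is \emph{$\kappa$-quasiconvex} if any two of its points are joined by some geodesic in the $\kappa$-neighborhood of $S$.

\subsection{Relatively quasiconvex subgroups}

A subgroup $H$ is \emph{relatively quasiconvex} if the group vertices of geodesics with endpoints in $H$ stay at bounded $d_X$-distance from $H$. A subgroup is \emph{locally relatively quasiconvex} if all its finitely generated subgroups are relatively quasiconvex in $G$. For any $H\le G$ put
\[
\cC_H=\{c\in\cC\mid H_c\neq1\}.
\]
The $H_c$ with $c\in\cC_H$ are the non-trivial maximal parabolic subgroups of $H$. By Lemma~\ref{lem:facts}(4) their conjugacy classes in $H$ correspond to the $H$-orbits in $\cC_H$. A system of representatives of these classes is called an \emph{induced structure} on $H$.

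\begin{theorem}[Hruska {\cite[Sections 9 and 10]{Hru}}]\label{thm:hruska}
Let $H$ be relatively quasiconvex. Then $H$ has finitely many orbits in $\cC_H$. If $\Sigma$ is a finite generating set of $H$ and $\mathcal O$ is the union of the members of an induced structure, then $(H,d_{\Sigma\cup\mathcal O})\to(G,d)$ is a quasiisometric embedding.
\end{theorem}

\subsection{Broken geodesics}

Both lemmas of this section are standard, compare \cite{Dah06} and \cite{CDP}.

\begin{lemma}\label{lem:angle}
There is a constant $\theta_0$ such that the following holds. Let $\gamma_1$ be a geodesic ending with the edge from $a$ to a cone vertex $c$, and let $\gamma_2$ be a geodesic starting with the edge from $c$ to $b$. If $d_X(a,b)>\theta_0$, then $\gamma_1\gamma_2$ is a geodesic.
\end{lemma}

\begin{proof}
Suppose that $\gamma_1\gamma_2$ is not a geodesic. Then a geodesic $\gamma$ with the same endpoints misses $c$. Follow $\gamma_1$ backwards from $a$ until it ends or is at distance $\delta+1$ from $c$. The point reached lies on $\gamma$ in the first case, and within $\delta$ of $\gamma_2\cup\gamma$ in the second. Thus $a$ is joined in $K\setminus\{c\}$, by a path of length at most $2\delta+1$, to a point $a'\in\gamma_2\cup\gamma$ with $d(a',c)\le2\delta+1$. In the same way $b$ is joined to a point $b'\in\gamma_1\cup\gamma$.

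If $a'\in\gamma_2$, continue along $\gamma_2$ to $b$, and argue symmetrically if $b'\in\gamma_1$. Otherwise join $a'$ to $b'$ along $\gamma$. In all cases $a$ is joined to $b$ in $K\setminus\{c\}$ by a path of length at most $8\delta+4$, and Lemma~\ref{lem:facts}(2) bounds $d_X(a,b)$.
\end{proof}

\begin{lemma}\label{lem:broken}
Let $C\ge0$ and $x_1,\ldots,x_{k+1}\in K$. Suppose that $(x_{j-1}|x_{j+1})_{x_j}\le C$ for $2\le j\le k$ and that $d(x_j,x_{j+1})\ge2C+2\delta+1$ for $1\le j\le k$. Then $d(x_1,x_{k+1})\ge k$.
\end{lemma}

\begin{proof}
It suffices to show that $(x_1|x_{j+1})_{x_j}\le C+\delta$ for all $j$, as this gives $d(x_1,x_{j+1})\ge d(x_1,x_j)+1$. The inequality is trivial for $j=1$. If it holds for $j-1$, then
\[
(x_1|x_{j-1})_{x_j}=d(x_{j-1},x_j)-(x_1|x_j)_{x_{j-1}}>C+\delta .
\]
As $\min\{(x_1|x_{j-1})_{x_j},(x_1|x_{j+1})_{x_j}\}\le(x_{j-1}|x_{j+1})_{x_j}+\delta\le C+\delta$, it holds for $j$.
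\end{proof}

\section{Subgroups with small nets}\label{sec:nets}

We begin with the kind of splitting we are looking for, and with the subgroups to which step (A) applies.

\begin{definition}
An \emph{$M$-tree} for $U\le G$ is a tree $T$ on which $U$ acts without inversions and with at most $M$ orbits of edges, such that the following hold.
\begin{enumerate}
\item The $U$-set $\cC_U$ is part of the vertex set of $T$. Its elements are the \emph{peripheral} vertices, and all other vertices are \emph{rigid}.
\item The stabilizer of a rigid vertex is conjugate in $G$ to a subgroup generated by elements of $X$-length at most $M$.
\item An edge with non-trivial stabilizer joins a peripheral vertex to a rigid one.
\end{enumerate}
\end{definition}

\begin{definition}
An \emph{$N$-net} of $V\le G$ is a non-empty $V$-invariant set $S\subset G$ that consists of at most $N$ orbits and spans a connected subgraph of $\Cay(G,X\cup\cP)$.
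\end{definition}

\begin{proposition}\label{prop:net}
For any $N$ there is $M$ such that the following holds. If $V$ is locally relatively quasiconvex and $S$ is an $N$-net of $V$, then $S$ is $M$-quasiconvex and $V$ has an $M$-tree.
\end{proposition}

\subsection{Pieces}

For an integer $\theta\ge1$ let $X_\theta$ be the finite set consisting of $X$ and of all elements of the $P_j$ of $X$-length at most $\theta$. The \emph{$\theta$-pieces} of a net $S$ are the vertex sets of the components of the subgraph of $\Cay(G,X_\theta)$ spanned by $S$. They are permuted by $V$.

\begin{lemma}\label{lem:types}
Let $W$ be a $\theta$-piece of an $N$-net of $V$. Then $V_W$ has at most $N$ orbits in $W$, and is conjugate to a subgroup generated by elements of $X$-length at most $2N\theta$. For given $N$ and $\theta$, only finitely many pairs $(W,V_W)$ occur up to the action of $G$.
\end{lemma}

\begin{proof}
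An element of $V$ that maps one point of $W$ into $W$ preserves $W$. So the quotient by $V_W$ of the subgraph of $\Cay(G,X_\theta)$ spanned by $W$ is connected and has at most $N$ vertices. Lift a maximal tree, let $F$ be the vertex set of the lift, and translate so that $1\in F$. The elements of $F$ have $X$-length at most $(N-1)\theta$. Moreover $W=V_WF$, and $V_W$ is generated by $V_W\cap FX_\theta F^{-1}$.
\end{proof}

Let $\widehat W$ consist of $W$ and of the cone vertices whose cosets meet $W$.

\begin{lemma}\label{lem:rho}
For any $N$ and $\theta$ there is $\rho=\rho(N,\theta)\in\N$ such that the following holds. Let $W$ be a $\theta$-piece of an $N$-net of a locally relatively quasiconvex subgroup $V$, and let $\gamma$ be a geodesic with endpoints in $\widehat W$.
\begin{enumerate}
\item The group vertices of $\gamma$ are within $d_X$-distance $\rho$ of $W$.
\item If $\gamma$ starts with the edge from a cone vertex $c$ to $a$, then $d_X(a,W\cap c)\le\rho$.
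\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:types} it suffices to find $\rho$ for a single pair $(W,H)$ with $H=V_W$. The group $H$ is finitely generated, hence relatively quasiconvex, and it is at finite Hausdorff $d_X$-distance from $W$.

Suppose that $\gamma$ starts with the edge from a cone vertex $c$ to $a$, and choose $w\in W\cap c$. If $d_X(w,a)\le\theta_0$, delete that edge. Otherwise prolong $\gamma$ by the edge from $w$ to $c$, which gives a geodesic by Lemma~\ref{lem:angle}. Then do the same at the other end. The resulting geodesic contains all group vertices of $\gamma$, and its endpoints are group vertices within $d_X$-distance $\theta_0$ of $W$. Lemma~\ref{lem:facts}(3) and the relative quasiconvexity of $H$ now give 1, with some constant $\rho_1$.

Consider the pairs $(a,c)$ such that $a\in c$, $W\cap c\ne\emptyset$ and $d_X(a,W)\le\rho_1$. They form finitely many $H$-orbits, because the possible $a$ do and each $a$ lies in only $m$ peripheral cosets. The function $d_X(a,W\cap c)$ is finite and $H$-invariant on these pairs, hence bounded. This gives 2.
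\end{proof}

\subsection{Choosing the threshold}

The next lemma takes the place of the termination argument in \cite{WW}.

\begin{lemma}\label{lem:gap}
For any $N$ and any function $\Phi\colon\N\to\N$ there is $\Theta$ such that every $N$-net $S$ of every subgroup $V$ satisfies the following condition for some $\theta\le\Theta$.
\begin{enumerate}
\item[$(*_\theta)$] Two points of $S$ that lie in a common peripheral coset and have $d_X$-distance at most $\Phi(\theta)$ belong to the same $\theta$-piece.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there is for each $i$ an $N$-net $S_i$ of a subgroup $V_i$ that violates $(*_\theta)$ for all $\theta\le i$. Choose points $s_{i,1},\ldots,s_{i,N}\in S_i$ that represent all orbits. For each of the finitely many pairs $(k,j)$ put
\[
Q_i=P_j\cap s_{i,k}^{-1}V_is_{i,k}\qquad\text{and}\qquad B_i=P_j\cap s_{i,k}^{-1}S_i .
\]
Two elements $b,b'$ of $B_i$ lie in the same right coset of $Q_i$ exactly if $s_{i,k}b$ and $s_{i,k}b'$ lie in the same $V_i$-orbit. Thus $B_i$ is a union of at most $N$ right cosets of $Q_i$.

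Pass to a subsequence such that, for all $(k,j)$, the sets $Q_i$ and $B_i$ converge pointwise to subsets $Q$ and $B$ of the countable set $P_j$. Then $Q$ is a subgroup and $QB=B$. Among any $N+1$ elements of $B$ there are two with $b'b^{-1}\in Q_i$ for infinitely many $i$, so $B$ is a union of at most $N$ right cosets of $Q$. As $P_j$ is Noetherian, $Q$ has a finite symmetric generating set. Choose $\theta$ to bound, for all $(k,j)$, the $X$-lengths of these generators and of representatives of the cosets of $Q$ in $B$.

Take $i\ge\theta$ so large that, for all $(k,j)$, the generators of $Q$ lie in $Q_i$ and the sets $B_i$ and $B$ contain the same elements of $X$-length at most $\Phi(\theta)$. Let $p\in B_i$ be such an element and put $s=s_{i,k}$. Write $p=q_1\cdots q_lb$ with generators $q_1,\ldots,q_l$ and a representative $b$. The points
\[
s,\quad sq_1,\quad\ldots,\quad sq_1\cdots q_l,\quad sp
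\]
lie in $S_i$, and consecutive ones differ by an element of $X_\theta$. So $s$ and $sp$ lie in the same $\theta$-piece. Every pair of points considered in $(*_\theta)$ is a $V_i$-translate of such a pair $(s,sp)$. Hence $S_i$ satisfies $(*_\theta)$, a contradiction.
\end{proof}

\subsection{The tree of pieces}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
Apply Lemma~\ref{lem:gap} with $\Phi(\theta)=\theta_0+2\rho(N,\theta)$. Choose $\theta\le\Theta$ such that $S$ satisfies $(*_\theta)$, and put $\rho=\rho(N,\theta)$. Let $T_0$ be the bipartite graph whose vertices are the $\theta$-pieces of $S$ and the peripheral cosets meeting $S$, a piece being joined to each coset that it meets. As $S$ is a net, $T_0$ is connected. The group $V$ acts on $T_0$ with at most $mN$ orbits of edges.

Let $W_0,c_1,W_1,\ldots,c_k,W_k$ be a reduced path in $T_0$, and let $x\in W_0$ and $y\in W_k$. Choose geodesics $\gamma_0,\ldots,\gamma_k$ joining the consecutive terms of $x,c_1,\ldots,c_k,y$. The endpoints of $\gamma_j$ lie in $\widehat W_j$. By Lemma~\ref{lem:rho}(2), the neighbors $a$ and $b$ of $c_j$ on $\gamma_{j-1}$ and $\gamma_j$ are within $d_X$-distance $\rho$ of $W_{j-1}\cap c_j$ and $W_j\cap c_j$ respectively. As $W_{j-1}\ne W_j$, condition $(*_\theta)$ gives
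\[
d_X(a,b)>\Phi(\theta)-2\rho=\theta_0 .
\]
Applying Lemma~\ref{lem:angle} $k$ times shows that $\gamma_0\cdots\gamma_k$ is a geodesic. In particular
\begin{equation}\label{eq:dist}
d(x,y)\ge k .
\end{equation}
Thus $W_0\neq W_k$ if $k\geq1$, so $T_0$ is a tree. Moreover, by Lemma~\ref{lem:rho}(1) this geodesic lies in the $(\rho+1)$-neighborhood of $S$. So $S$ is $(\rho+1)$-quasiconvex.

It remains to add those $c\in\cC_V$ that do not meet $S$. The group $V_c$ has bounded orbits in $K$, hence in $T_0$ by \eqref{eq:dist}, so it fixes a vertex of $T_0$. By Lemma~\ref{lem:facts}(4) it fixes no cone vertex of $T_0$. Its fixed subtree is therefore a single piece $W(c)$. Attach each such $c$ to $W(c)$ by a new edge, and call the resulting $V$-tree $T$.

We have $c\in\cC_H$ for $H=V_{W(c)}$. By Lemma~\ref{lem:types} and Theorem~\ref{thm:hruska}, the number of orbits of new edges is therefore bounded in terms of $N$ and $\Theta$. The rigid vertices of $T$ are the pieces, to which Lemma~\ref{lem:types} applies, and the cone vertices with trivial stabilizer in $V$. Every edge joins a piece to a cone vertex. So $T$ is an $M$-tree for some $M$ depending only on $N$.
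\end{proof}

\section{Minimal carriers}\label{sec:carriers}

This section reduces the general case to that of Section~\ref{sec:nets}. Fix $n\ge1$.

\begin{proposition}\label{prop:free}
There is $N=N(n)$ such that every $n$-generated locally relatively quasiconvex subgroup $U$ acts without inversions on a tree $T$ with the following properties.
\begin{enumerate}
\item There are at most $3n$ orbits of edges, and all edge stabilizers are trivial.
\item Every vertex stabilizer has an $N$-net.
\item For every $c\in\cC$ the group $U_c$ fixes a vertex.
\end{enumerate}
\end{proposition}

\subsection{Carriers and the exchange move}

\begin{definition}
A \emph{carrier} of $U$ is a connected graph $Y$, on which $U$ acts freely and without inversions, together with an equivariant map $f$ from the vertex set of $Y$ to $G$. The quotient $U\backslash Y$ is required to be finite with first Betti number at most $n$. An edge $e$ has length $|e|=d(f(\alpha(e)),f(\omega(e)))$, and the length of the carrier is the sum of the lengths of the edges of $U\backslash Y$.
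\end{definition}

The Cayley graph of $U$ with respect to $n$ generators is a carrier. Lengths are non-negative integers, so there is a carrier of minimal length. Removing an orbit of vertices of valence $1$ or $2$ does not increase the length. We may therefore assume that $U\backslash Y$ is a point, a single loop, or a graph with all valences at least $3$. It then has at most $2n$ vertices and $3n$ edges.

Assign to the edges, equivariantly, geodesics joining the images of their endpoints. Write $e(t)$ for the point at distance $t$ from $f(\alpha(e))$ on the geodesic of $e$. If $t$ is an integer then $e(t)\in G$, and we may subdivide the orbit of $e$ there without changing the length of the carrier.

\begin{lemma}\label{lem:exchange}
Let $e$ be an edge of a carrier of minimal length. If a vertex $z$ is joined to $\alpha(e)$ by a path that contains no translate of $e^{\pm1}$, then $d(f(z),f(\omega(e)))\ge|e|$.
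\end{lemma}

\begin{proof}
For each $u\in U$, move the initial vertex of $ue$ to $uz$. The graph stays connected, and the quotient keeps its numbers of vertices and edges. So the result is a carrier, and it cannot be shorter.
\end{proof}

\subsection{The tree of islands}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $R$ and $\mu$ be given by Lemma~\ref{lem:facts}(5) for $\varepsilon=4\delta$. For an integer $L\ge0$, let $\kappa\in\N$ be the constant of Proposition~\ref{prop:net} for $(2n+3nL)$-nets, and put
\[
t_0=\kappa+2\delta+1,\qquad \ell=t_0+R+4\delta\mu+2\delta+1,\qquad \Psi(L)=L+2\ell+6\delta+1 .
\]
Define $L_0=0$ and $L_{i+1}=\Psi(L_i)$. Let $(Y,f)$ be a carrier of $U$ of minimal length, with at most $2n$ orbits of vertices and $3n$ orbits of edges. One of the $3n+1$ intervals $(L_i,L_{i+1}]$ with $0\le i\le3n$ contains no edge length. Fix $L=L_i$ and the corresponding $\kappa$, $t_0$ and $\ell$. Each edge is now either \emph{short}, of length at most $L$, or \emph{long}, of length greater than $\Psi(L)$.

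Subdivide the short edges into edges of length at most $1$. An \emph{island} is a component of the graph obtained from $Y$ by deleting the long edges. The image $S_Z\subset G$ of the vertex set of an island $Z$ is a $(2n+3nL)$-net of $U_Z$, hence $\kappa$-quasiconvex. Let $T$ be the connected graph obtained from $Y$ by collapsing each island to a vertex. Then 1 and 2 hold with $N=2n+3nL_{3n}$. It remains to show that $T$ is a tree and that 3 holds.

\medskip\noindent
\textbf{Step 1.} \emph{If a long edge $e$ starts in $Z$, then $d(e(t),S_Z)=t$ for $0\le t\le|e|$.}

For $t=|e|$ this is Lemma~\ref{lem:exchange}. The other cases follow from the triangle inequality.

\medskip\noindent
\textbf{Step 2.} \emph{If distinct oriented long edges $e$ and $e'$ start in $Z$, then $d(e(\ell),e'(\ell))>4\delta$.}

Suppose first that $e'\notin Ue$; the case $e'\in Ue^{-1}$ is allowed. Subdivide to cut off the initial segments $\sigma$ of $e$ and $\sigma'$ of $e'$ of length $\ell$. As $|e|>2\ell$, the edge $\sigma'$ is not a translate of $\sigma^{\pm1}$. Lemma~\ref{lem:exchange}, applied to $\sigma$ and $z=\omega(\sigma')$, gives $d(e(\ell),e'(\ell))\ge\ell>4\delta$.

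Now let $e'=ue$, so that $u\in U_Z\setminus\{1\}$, and suppose that $u$ moves $e(\ell)$ by at most $4\delta$. For $0\le i\le\mu$ consider a quadrilateral with corners $e(0)$, $e(\ell)$, $u^ie(\ell)$, $u^ie(0)$, two of whose sides run along $e$ and $u^ie$. The side $[e(0),u^ie(0)]$ can be chosen within $\kappa$ of $S_Z$. The side $[e(\ell),u^ie(\ell)]$ has length at most $4\delta\mu$, so it stays at distance at least $\ell-4\delta\mu$ from $S_Z$.

Let $t\in\{t_0,t_0+R\}$. By Step 1 and the choice of $t_0$ and $\ell$, the point $e(t)$ is more than $2\delta$ away from these last two sides. So it is within $2\delta$ of some $u^ie(t')$. Comparing distances to $S_Z$ gives $|t-t'|\le2\delta$, and therefore $d(e(t),u^ie(t))\le4\delta$. Thus $1,u,\ldots,u^\mu$ all move both $e(t_0)$ and $e(t_0+R)$ by at most $4\delta$. These elements are distinct as $G$ is torsion-free, which contradicts the choice of $R$ and $\mu$.

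\medskip\noindent
\textbf{Step 3.} \emph{Let $(e_1,\ldots,e_k)$ be a reduced path in $T$ through the islands $Z_1,\ldots,Z_{k+1}$. Then $d(e_1(0),S_{Z_{k+1}})\ge k$.}

Let $x_j$ and $y_j$ be the initial and terminal point of the geodesic of $e_j$, and let $x_{k+1}\in S_{Z_{k+1}}$ be arbitrary. Step 1, applied to $e_j^{-1}$, gives $d(x_j,x_{j+1})\ge|e_j|>2\ell+6\delta+1$.

For $2\le j\le k$ consider a pentagon with corners $x_{j-1},y_{j-1},x_j,y_j,x_{j+1}$, two of whose sides run along $e_{j-1}$ and $e_j$. The sides $[y_{j-1},x_j]$ and $[y_j,x_{j+1}]$ can be chosen within $\kappa$ of $S_{Z_j}$ and $S_{Z_{j+1}}$ respectively. By Step 1 the point $e_j(\ell)$ has distance at least $\ell>\kappa+2\delta$ from both sets, so it is not within $2\delta$ of either side. Nor is it within $2\delta$ of a point $e_{j-1}^{-1}(t)$. Indeed, Step 1 would then give $|t-\ell|\le2\delta$, so that $d(e_j(\ell),e_{j-1}^{-1}(\ell))\le4\delta$, contrary to Step 2. Hence $e_j(\ell)$ is within $2\delta$ of $[x_{j-1},x_{j+1}]$, and
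\[
(x_{j-1}|x_{j+1})_{x_j}\le d(x_j,[x_{j-1},x_{j+1}])\le\ell+2\delta .
\]
Lemma~\ref{lem:broken} with $C=\ell+2\delta$ completes Step 3.

\medskip
By Step 3 no non-trivial reduced path in $T$ is closed, so $T$ is a tree. Suppose that some $u\in U_c$ fixes no vertex of $T$. Let $e_1$ be an edge of its axis, pointing in the direction of translation, and put $x=e_1(0)$. Step 3 gives $d(x,u^ix)\ge i$ for all $i\ge1$, which is impossible as $u$ fixes $c$. So every element of $U_c$ fixes a vertex. As $U_c$ is finitely generated, it fixes a vertex by \cite[I.6.5]{Ser}.
\end{proof}

\section{Finiteness theorems}\label{sec:finite}

\subsection{Bounded splittings}

\begin{theorem}\label{thm:tree}
For any $n$ there is $M$ such that every $n$-generated locally relatively quasiconvex subgroup $U$ of $G$ has an $M$-tree.
\end{theorem}

\begin{proof}
Let $T$ be the tree of Proposition~\ref{prop:free}. By Proposition~\ref{prop:net}, each vertex stabilizer $U_Z$ has an $M_0$-tree, where $M_0$ depends only on $n$. Replace the vertices $Z$ equivariantly by these trees. The edges of $T$ have trivial stabilizers, so they can be reattached equivariantly. This gives a $U$-tree with at most $3n+(3n+1)M_0$ orbits of edges.

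For $c\in\cC_U$ the group $U_c$ fixes a vertex $Z$ of $T$, and none of its non-trivial elements fixes another one. So $\cC_U$ is the disjoint union of the sets $\cC_{U_Z}$. The other conditions on an $M$-tree are inherited from the vertex trees.
\end{proof}

\begin{corollary}
Up to conjugacy, $G$ has only finitely many $n$-generated locally relatively quasiconvex subgroups that are not parabolic and split neither over the trivial group nor over a parabolic subgroup.
\end{corollary}

\begin{proof}
Such a subgroup fixes a vertex of its $M$-tree, and this vertex is rigid.
\end{proof}

\subsection{Carrier graphs of groups}\label{sec:cgg}

We now translate Theorem~\ref{thm:tree} into the language of \cite[Sections 2 and 4.1]{WW}, which we first recall. No further geometry is needed.

Let $\A$ be a finite graph of groups with underlying graph $A$, a base vertex $v_0$ and an orientation. Suppose that its vertex and edge groups are subgroups of $G$, and that its edges carry labels $g_e\in G$ with $g_{e^{-1}}=g_e^{-1}$. For a positive edge $e$ the boundary maps are required to be the inclusion $A_e\le A_{\alpha(e)}$ and the map $a\mapsto g_e^{-1}ag_e$. These data define a homomorphism
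\[
\nu\colon\pi_1(\A,v_0)\to G,\qquad[a_0,e_1,a_1,\ldots,e_k,a_k]\mapsto a_0g_{e_1}a_1\cdots g_{e_k}a_k .
\]

\begin{definition}
A \emph{$(G,\PP)$-carrier graph} $\cA$ consists of such data together with disjoint stars $C_i\subset A$, with centers $c_i$, such that the following hold.
\begin{enumerate}
\item[(a)] The groups and labels of $C_i$ lie in a single $P_j$, and its boundary maps are bijective. Every edge at $c_i$ belongs to $C_i$ and is oriented away from $c_i$. The cosets $A_{c_i}g_e$ of these edges are pairwise distinct.
\item[(b)] A positive edge outside the stars with non-trivial group starts in a star and ends outside the stars. Such an edge is called \emph{essential}.
\item[(c)] The boundary map into a vertex of valence $1$ is not surjective, unless that vertex is $v_0$ or a center with non-trivial group.
\end{enumerate}
\end{definition}

A \emph{peripheral structure} of $\cA$ consists of the non-trivial groups $A_{c_i}$, transported to $v_0$ along arbitrary $\A$-paths. The length of an $\A$-path is the sum of the relative lengths of its vertex elements and labels, except that each maximal subpath inside a star is read as a single peripheral letter. Minimizing over representatives defines a left-invariant metric $d^{\cA}$ on $\pi_1(\A,v_0)$.

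The \emph{non-trivial part} of $\cA$ is obtained by deleting all vertices and edges with trivial group. Two carrier graphs are \emph{equivalent} if their graphs have the same first Betti number, and if some graph isomorphism of their non-trivial parts preserves the stars, the centers, and all groups and labels outside the stars. They are \emph{strongly equivalent} if, in addition, the groups of corresponding centers are related by isomorphisms that send each adjacent essential edge group to a conjugate of the corresponding one.

\begin{theorem}[Weidmann--Weller {\cite[Theorem 4.10]{WW}}]\label{thm:main}
Let $G$ be finitely generated, torsion-free and hyperbolic relative to a finite family $\PP$ of Noetherian subgroups, and let $n\in\N$. There is a finite collection of equivalence classes of $(G,\PP)$-carrier graphs such that, for each $n$-generated locally relatively quasiconvex $U\le G$, one of the classes contains a carrier graph $\cA$ with the following properties.
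\begin{enumerate}
\item The map $\nu\colon(\pi_1(\A,v_0),d^{\cA})\to(G,d)$ is an injective quasiisometric embedding with image $U$.
\item It sends every peripheral structure of $\cA$ to an induced structure on $U$.
\end{enumerate}
If the members of $\PP$ are free Abelian, then finitely many strong equivalence classes suffice, and the groups $U$ fall into finitely many isomorphism classes.
\end{theorem}

\begin{proof}
Let $M$ be as in Theorem~\ref{thm:tree}, and let $\mathcal H$ be the finite set of relatively quasiconvex subgroups generated by elements of $X$-length at most $M$. By Theorem~\ref{thm:hruska} there is a finite set $F\subset G$ such that, for each $H\in\mathcal H$, every $H$-orbit in $\cC_H$ contains a coset $y^{-1}P_j$ with $y\in F$. Let $T$ be an $M$-tree for $U$.

\smallskip\noindent
\emph{The quotient graph of groups.} For each vertex $v$ of $U\backslash T$ choose a lift $\tilde v$ and an element $x_v\in G$, and put $A_v=x_v^{-1}U_{\tilde v}x_v$. Make the choice so that $A_v\in\mathcal H$ if $\tilde v$ is rigid, and so that $\tilde v=x_vP_j$ if $\tilde v$ is peripheral. Orient the edges so that those with non-trivial stabilizer start at their peripheral end. For a positive edge $e$ from $v$ to $w$ choose $u_e\in U$ such that a lift of $e$ joins $\tilde v$ to $u_e\tilde w$, and put
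\[
g_e=x_v^{-1}u_ex_w,\qquad A_e=A_v\cap g_eA_wg_e^{-1}.
\]
The choice of $u_e$ allows us to vary $g_e$ within $A_vg_eA_w$. Add a base vertex $v_0$ with trivial group, and join it to some vertex $v$ by an edge with trivial group and label $x_v$. By Bass--Serre theory \cite[I.5.4]{Ser}, $\nu$ is an isomorphism onto $U$.

\smallskip\noindent
\emph{The stars.} Let $v$ be peripheral with $\tilde v=x_vP_j$. Let $e$ be an edge from $v$ to $w$ with $A_e\ne1$, and put $H=A_w$. Then $A_e=P_j\cap g_eHg_e^{-1}$, so $g_e^{-1}P_j\in\cC_H$. After varying $g_e$ within $A_vg_eH$ we may thus assume that $g_e=p_ey_e$, where $y_e\in F$ and $p_e$ lies in a fixed transversal of $A_v\backslash P_j$ containing $1$.

Replace $v$ by a star with center $v$. It has one edge for each $p$ in $\{1\}\cup\{p_e\}_e$, with label $p$, edge group $A_v$ and leaf group $p^{-1}A_vp$. Reattach each $e$ as above to the leaf of $p_e$, giving it the label $y_e$ and the group $P_j\cap y_eHy_e^{-1}$. Reattach the edges at $v$ with trivial group to the leaf of $1$. Having done this for all peripheral $v$, repeatedly delete vertices of valence $1$ that violate (c), together with their edges. These operations change neither the fundamental group nor $\nu$, and they produce a $(G,\PP)$-carrier graph $\cA$.

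The number of edges of $\cA$ is bounded in terms of $M$. Outside the stars, the groups and labels of its non-trivial part are drawn from a finite set determined by $\mathcal H$ and $F$. So only finitely many equivalence classes occur.

\smallskip\noindent
\emph{Properties 1 and 2.} The centers correspond to the $U$-orbits in $\cC_U$, which gives 2. Identify $\pi_1(\A,v_0)$ with $U$. Clearly $d\le d^{\cA}$. Let $\Sigma$ be a finite generating set of $U$ and let $\mathcal O$ be the union of the members of a peripheral structure of $\cA$. The elements of $\Sigma\cup\mathcal O$ have bounded $d^{\cA}$-length, so $d^{\cA}$ is at most a multiple of $d_{\Sigma\cup\mathcal O}$. Now 1 follows from Theorem~\ref{thm:hruska}.

\smallskip\noindent
\emph{The Abelian case.} Suppose that the $P_j$ are free Abelian. All groups of a star $C_i$ are then equal to $A_{c_i}\le P_j$, and its boundary maps are the identity. Let $D_i\le A_{c_i}$ be generated by the adjacent essential edge groups, so that $D_i$ is determined by the equivalence class. The elements of $P_j$ that have a positive power in $D_i$ form a group $\overline D_i$, in which $D_i$ has finite index. As $A_{c_i}/(A_{c_i}\cap\overline D_i)$ is torsion-free,
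\[
A_{c_i}\cong(A_{c_i}\cap\overline D_i)\times\Z^{r_i}\qquad\text{with }r_i\le\operatorname{rank}P_j .
\]
There are finitely many possibilities for $j$, for $A_{c_i}\cap\overline D_i$ and for $r_i$. If two equivalent carrier graphs agree in these data for all $i$, then the groups of corresponding centers are related by isomorphisms that fix $D_i$ pointwise. So the carrier graphs are strongly equivalent, and their non-trivial parts are isomorphic as graphs of groups.

Finally, $U$ is the free product of the fundamental groups of the components of the non-trivial part and of a free group. The rank of the latter is the first Betti number of $A$ minus those of the components. Hence these finitely many data determine $U$ up to isomorphism.
\end{proof}

\subsection{Toral relatively hyperbolic groups and Kleinian groups}

A torsion-free group is \emph{toral relatively hyperbolic} if it is hyperbolic relative to finitely generated free Abelian subgroups. The last assertion of Theorem~\ref{thm:main} reads as follows.

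\begin{corollary}\label{cor:toral}
Let $G$ be a finitely generated torsion-free toral relatively hyperbolic group and $n\in\N$. The $n$-generated locally relatively quasiconvex subgroups of $G$ fall into finitely many isomorphism classes. If $G$ is locally relatively quasiconvex, this applies to all $n$-generated subgroups.
\end{corollary}

The deduction of the Kleinian case uses the same $3$-manifold results as in \cite{WW}.

\begin{corollary}\label{cor:klein}
Let $G$ be a finitely generated torsion-free Kleinian group and $n\in\N$. The following subgroups fall into finitely many isomorphism classes:
\begin{enumerate}
\item all $n$-generated subgroups, if $G$ has infinite covolume;
\item the $n$-generated subgroups of infinite index, if $G$ has finite covolume.
\end{enumerate}
\end{corollary}

\begin{proof}
Elementary groups are free Abelian of rank at most $2$, so let $G$ be non-elementary. If $G$ has infinite covolume, it is isomorphic to a geometrically finite group of infinite covolume, by tameness \cite{Ago,CG} and Thurston's hyperbolization theorem \cite{Kap}. So in both cases we may assume that $G$ is geometrically finite. It is then toral relatively hyperbolic with respect to its cusp subgroups, and its geometrically finite subgroups are relatively quasiconvex \cite{Hru}.

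By tameness and the covering theorem \cite{Can}, a finitely generated subgroup of a geometrically finite group is either geometrically finite or a virtual fiber group, and the second case occurs only in groups of finite covolume. Let $U$ be one of the subgroups in question, so that $U$ has infinite covolume. If $U$ is geometrically finite, then so are all its finitely generated subgroups, and Corollary~\ref{cor:toral} applies. Otherwise $U$ is a virtual fiber group, hence the fundamental group of a compact surface. Up to isomorphism only finitely many such groups are $n$-generated.
\end{proof}

\section{Torsion}\label{sec:torsion}

Torsion-freeness entered in two ways. It turns the almost malnormality of $\PP$ into Lemma~\ref{lem:facts}(4) and makes non-trivial parabolic subgroups infinite. It also makes the powers of $u$ distinct in Step 2 of the proof of Proposition~\ref{prop:free}. That proposition is false in the presence of torsion. In $\Z\times\Z/2\Z$, with empty peripheral structure, the subgroups $k\Z\times\Z/2\Z$ are $2$-generated and have no free splitting, but for fixed $N$ only finitely many of them have an $N$-net. As pointed out in \cite[Section~5]{WW}, a version with torsion has to allow finite edge groups. We do not pursue this here.

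\end{document}
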